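# Sharp functional domination for $f$-divergences by comparison with a line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sason and Verdú proved that the best constant in $D_f\le K D_g$ is $\sup f/g$ when $f'(1)=g'(1)=0$. We prove this by comparing $f-cg$ with one straight line. The proof evaluates no divergence and takes no limit of divergences. The same step gives the best constant without differentiability, and it replaces four separate optimality constructions in their paper. We also give short evaluations of the constants in the principal applications.

## 1. Previous results and what is new

We take the main theorem of Sason and Verdú [SV] to be the functional domination theorem (Theorem 1). We prove it together with its version for bounded likelihood ratios (Theorem 6 and Remark 11). Numbers refer to the extended arXiv version of [SV], which contains Sections III-C and IV-F.

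**The known proof.** The inequality $D_f\le(\sup f/g)D_g$ is immediate, so the content of the theorem is that the constant is optimal. The simplest proof known to me is the original one, to which [SV2] also refers. It has four steps:

1. Construct Bernoulli pairs with $P_\varepsilon(0)=\nu\varepsilon$ and $Q_\varepsilon(0)=\varepsilon$.
2. Write out both divergences.
3. Evaluate the $0/0$ limit of their quotient by substituting $\varepsilon=\alpha/(\nu-1+\alpha)$.
4. Optimize over $\nu$.

Further limit computations prove optimality in Theorems 2(a), 3(b), 5 and 33 of [SV]. In the first three, a generator is not differentiable at $1$. Optimality under prescribed likelihood-ratio bounds is asserted in Remark 11, with the verification left to the reader.

Harremoës and Vajda [HV] and Guntuboyina, Saha and Schiebinger [GSS] reduce more general problems to small alphabets by extreme-point arguments. Binette [Bi] gave a simple sharp treatment of the case where $D_g$ is total variation.

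**What is new.**

- Section 2 is a complete proof of the main theorem. It replaces the parametric family, the substitution and the limit of a quotient by one comparison with a line. As in [SV], the witnesses have two letters.
- Section 3 uses the same comparison to give the exact constant for nondifferentiable generators.
- Section 4 shortens the applications. Appendices A and B of [SV] reduce to the monotonicity of $t$ and of $t^{1-\alpha}$. The Pinsker inequality for $E_\gamma$, including Appendix H, reduces to one tangent line.

The original proof of Theorem 1 is already short, so the gain there is the removal of all computation. The larger savings in length are in Sections 3 and 4, which Section 2 does not need.

**Credit for the tools.** Comparing a function with a line under a mean constraint is a classical device in moment problems [Ke]. Clerico [Cl, Theorem 1] uses the same two-point comparison to characterize e-variables for a bounded mean. Theorem B below is this duality for $f$-divergences. Lemma D is the monotone form of l'Hôpital's rule [Pi], applied twice. Bounds on $f''/g''$ were used earlier to compare divergences, for example in [Ta]. I claim only the application of these tools to the results of [SV], and I prove them where they are used.

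## 2. The main theorem

Logarithms are natural. A *generator* is a convex function $f:(0,\infty)\to\mathbb R$ with $f(1)=0$. For probability measures $P,Q$ on any measurable space, with densities $p,q$ with respect to a measure $\mu$, put
$$
D_f=D_f(P\|Q)=\int q\,f(p/q)\,d\mu .
$$
As usual, the integrand is $q\,f(0+)$ where $p=0$ and $p\lim_{t\to\infty}f(t)/t$ where $q=0$, with $0\cdot\infty=0$.

Fix $0\le m<1<M\le\infty$ and let $I=(m,M)$. Let $\mathcal P$ be the class of pairs $P\ne Q$ with $m\le p/q\le M$ almost everywhere for $P+Q$. The choice $m=0$, $M=\infty$ imposes no restriction. In the notation of [SV], $m=\beta_2$ and $M=1/\beta_1$. Suprema of $D_f/D_g$ are taken over pairs with $D_g<\infty$.

If $s,t\in I$ lie on opposite sides of $1$, then $ws+(1-w)t=1$ for some $w\in(0,1)$. The *two-letter pair with ratios $s,t$* is
$$
Q=(w,\,1-w),\qquad P=(ws,\,(1-w)t).
$$
It belongs to $\mathcal P$. Under $Q$, its likelihood ratio $Z=dP/dQ$ takes the values $s,t$ and has mean $1$.

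**Theorem A (Sason–Verdú).** *Let $f,g$ be generators with $g(t)>0$ for $t\neq1$, and let*
$$
K=\sup_{t\in I\setminus\{1\}}\frac{f(t)}{g(t)}.
$$

*(a) $D_f\le K D_g$ on $\mathcal P$.*

*(b) If $f'(1)=g'(1)=0$, then $\sup_{\mathcal P}D_f/D_g=K$, whether $K$ is finite or not. Two-letter pairs suffice in this supremum.*

**Proof.** (a) Since $D_g>0$, we may assume $K<\infty$. The inequality $f\le Kg$ holds on $I$ and passes to its endpoints by taking limits. Integrate it.

(b) Let $c<K$ and put $h=f-cg$. Choose $t\in I$ with $h(t)>0$, and let $\ell$ be the line through $(1,0)$ and $(t,h(t))$.

On the side of $1$ opposite to $t$, we have $\ell(s)=-a|s-1|$ with $a>0$, whereas $h(s)=o(|s-1|)$. So $h(s)>\ell(s)$ for some $s\in I$ on that side. Since $h(t)=\ell(t)$, the two-letter pair with ratios $s,t$ satisfies
$$
D_f-cD_g=\mathbb E\,h(Z)>\mathbb E\,\ell(Z)=\ell(1)=0. \tag{1}
$$
Thus $D_f/D_g>c$. ∎

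Taking $m=0$ and $M=\infty$ gives Theorem 1 of [SV]. (For $P=Q$, both sides of (a) vanish.) Part (a) for general $m,M$ is their Theorem 6. The argument for (b) uses no convexity. It uses the derivatives only on the side opposite to $t$, so it also proves the one-sided version in their Remark 3.

**Exactly prescribed bounds (Remark 11 of [SV]).** The supremum in (b) is unchanged if we require $\operatorname{ess\,inf}Z=m$ and $\operatorname{ess\,sup}Z=M$.

To see this, let $(P_0,Q_0)$ be the pair in (1). For $n\ge1$, take two-letter pairs $(P_n,Q_n)$ with ratios $s_n\downarrow m$ and $t_n\uparrow M$. Place all the pairs on disjoint alphabets and set
$$
P=\sum_{n\ge0}w_nP_n,\qquad Q=\sum_{n\ge0}w_nQ_n,
$$
with positive weights of sum $1$. Each letter keeps its likelihood ratio, so the bounds are exactly $m$ and $M$. Each divergence is the weighted sum of the divergences of the components. If $w_1,w_2,\dots$ are small enough, both sums are finite and $D_f>cD_g$ still holds.

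## 3. The exact constant without differentiability

**Theorem B.** *For any generators $f,g$, the following are equivalent.*

1. *$D_f\le D_g$ on $\mathcal P$.*
2. *$D_f\le D_g$ for all two-letter pairs with ratios in $I$.*
3. *There is $b\in\mathbb R$ such that $f(t)\le g(t)+b(t-1)$ on $I$.*

*Consequently, if $g(t)>0$ for $t\ne1$, then*
$$
\sup_{\mathcal P}\frac{D_f}{D_g}
=\min_{b\in\mathbb R}\ \sup_{t\in I\setminus\{1\}}\frac{f(t)-b(t-1)}{g(t)} . \tag{2}
$$

**Proof.** Statement 3 implies statement 1 by integration, since $\int(p-q)\,d\mu=0$. Statement 1 contains statement 2.

Assume statement 2 and put $h=f-g$. Let $s<1<t$ be in $I$, and let $\ell$ be the line through $(1,0)$ and $(t,h(t))$. The comparison (1) rules out $h(s)>\ell(s)$. Hence
$$
\frac{h(t)}{t-1}\le\frac{h(s)}{s-1}.
$$
Any $b$ between the supremum of the left side and the infimum of the right side satisfies statement 3.

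For (2), call its left side $C$. Theorem A(a), applied to $f(t)-b(t-1)$, shows that every supremum on the right is at least $C$. If $C<\infty$, apply the equivalence to $f$ and $Cg$. This gives a $b$ for which the supremum is at most $C$. ∎

Example 1 of [SV] shows that Theorem A(b) fails for $f=|t-1|$ and $g=2|t-1|+1-t$. Formula (2) gives the correct constant $1/2$, at $b=1/2$.

Write $|P-Q|=\int|p-q|\,d\mu$.

**Corollary C.** *Let $f,g$ be generators, $h=f-g$ and $c\ge0$. Then $D_f\le D_g+c|P-Q|$ on $\mathcal P$ if and only if $2c\ge A+B$, where*
$$
A=\sup_{1<t<M}\frac{h(t)}{t-1},\qquad B=\sup_{m<s<1}\frac{h(s)}{1-s}.
$$

**Proof.** Apply Theorem B to $f$ and $g+c|t-1|$. Statement 3 says that $A\le c+b$ and $B\le c-b$ for some $b$. ∎

**Reverse Pinsker inequalities.** Take $g=0$. The secant slope $\sigma(t)=f(t)/(t-1)$ is nondecreasing, so
$$
\sup_{\mathcal P}\frac{D_f}{|P-Q|}=\frac{\sigma(M)-\sigma(m)}2,
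$$
with values at $0$ and $\infty$ read as limits. This is Binette's constant [Bi]. It contains three results of [SV]:

- Theorem 5 is the case $m=0$, $M=\infty$.
- Theorem 26 is the case $f=t\ln t$.
- Theorem 37, in its equivalent form for Hellinger divergences, is the case $f=(t^\alpha-1)/(\alpha-1)$, $m=0$.

**Inequalities with a total variation term.** Let $I=(0,\infty)$. The relative entropy $D=D(P\|Q)$ has generator
$$
r(t)=t\ln t-t+1,\qquad r'(1)=0,\quad r''(t)=1/t.
$$

Take $h=r-\frac12(t-1)^2$. Then $h(1)=h'(1)=0$ and $h''=1/t-1$. Concavity on $[1,\infty)$ gives $A=0$, and convexity on $(0,1]$ gives $B=h(0+)=\frac12$. Hence
$$
D\le\tfrac12\chi^2+\tfrac14|P-Q|,
$$
and $\frac14$ is optimal. This is the nondifferentiable part of Theorem 2(a) of [SV].

The triangular discrimination $\Delta$ has generator $(t-1)^2/(t+1)$. Take $h=(t-1)^2/(t+1)-r$. Then $h(1)=h'(1)=0$, and $h''=8/(t+1)^3-1/t\le0$ for $t\ge1$, so $A=0$. The best constant in $\Delta\le D+c|P-Q|$ is therefore $B/2$. This is the constant defined in Theorem 3(b) of [SV].

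## 4. Evaluating the constants

### 4.1 Smooth generators

To apply Theorem A, one must find the extreme values of $\kappa=f/g$. For relative entropy against Hellinger divergences, Appendix B of [SV] does this with two auxiliary lemmas, a mixed partial derivative in $t$ and $\alpha$, and a case distinction. The following lemma suffices instead.

**Lemma D.** *Let $J$ be $(0,1]$ or $[1,\infty)$. Let $f,g\in C^2(J)$ vanish at $1$ together with their first derivatives, and suppose $g''>0$. If $\rho=f''/g''$ is monotone on $J$, then $\kappa=f/g$, extended by $\kappa(1)=\rho(1)$, is continuous and monotone in the same direction.*

**Proof.** Let $\phi,w$ be continuous on $J$, with $w(t)\neq0$ for $t\ne1$. The running average
$$
\bar\phi(t)=\frac{\int_1^t\phi w}{\int_1^t w},\qquad \bar\phi(1)=\phi(1),
$$
is continuous. For $t\neq1$,
$$
\bar\phi'(t)=\frac{w(t)}{\int_1^t w}\,\bigl(\phi(t)-\bar\phi(t)\bigr).
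$$
The first factor has the sign of $t-1$. If $\phi$ is nondecreasing, the second factor has that sign or vanishes, so $\bar\phi$ is nondecreasing. For nonincreasing $\phi$, change signs.

Now $f'/g'$ is the running average of $\rho$ with weight $g''$, and $f/g$ is the running average of $f'/g'$ with weight $g'$. ∎

**Corollary E.** *Let $f,g$ be $C^2$ generators with $f'(1)=g'(1)=0$ and $f'',g''>0$. Suppose $\rho=f''/g''$ is monotone on each side of $1$. Then the best upper and lower bounds for $D_f/D_g$ on $\mathcal P$ are the largest and the smallest of*
$$
\kappa(m),\qquad \rho(1),\qquad \kappa(M),
$$
*with values at $0$ and $\infty$ read as limits. The same holds when the bounds $m,M$ are prescribed exactly.*

**Proof.** Lemma D gives the supremum and infimum of $\kappa$ on $I$. Apply Section 2 to $(f,g)$ and to $(g,f)$. ∎

In every row of the following table, $\rho$ is monotone on each side of $1$. The divergences are those of [SV].

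| $D_f/D_g$ | $f$ | $g$ | $\rho$ | Result of [SV] |
|---|---|---|---|---|
| $D(P\Vert Q)/D(Q\Vert P)$ | $r$ | $t-1-\ln t$ | $t$ | Theorem 7 |
| $D/\mathscr H_\alpha$ | $r$ | $\dfrac{t^\alpha-1-\alpha(t-1)}{\alpha-1}$ | $\dfrac{t^{1-\alpha}}{\alpha}$ | Theorem 9 |
| $\bigl(d_2^2(P,Q)+d_2^2(Q,P)\bigr)/D$ | $\dfrac{(t-1)^2}{\max\{1,t\}}$ | $r$ | $2\min\{t,t^{-2}\}$ | Theorems 4 and 8 |
| $\mathrm{JS}/\Delta$ | $t\ln t-(1+t)\ln\frac{1+t}2$ | $\dfrac{(t-1)^2}{t+1}$ | $\dfrac{t+2+t^{-1}}{8}$ | Theorem 10, first part |

For example, the second row gives the sharp bounds
$$
\kappa(m)\le \frac{D}{\mathscr H_\alpha}\le\kappa(M)\qquad(0<\alpha<1),
$$
with both inequalities reversed for $\alpha>1$. The third row gives Samson's inequality with its optimal constant $2$, and the reverse inequality with optimal constant $\min\{\kappa(m),\kappa(M)\}$.

### 4.2 Pinsker's inequality for $E_\gamma$

For $\gamma>1$, let $E_\gamma$ be the divergence with generator $(t-\gamma)^+$. The function
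$$
\tau\mapsto\frac{\tau-1}{\ln\tau}=\int_0^1\tau^x\,dx
$$
increases continuously from $1$ to $\infty$ on $(1,\infty)$ and is less than $\tau$. So it equals $\gamma$ at a unique $\tau>1$, and $\tau>\gamma$.

**Corollary F (Theorem 33 of [SV]).**
$$
\sup_{P\ll Q,\ P\ne Q}\frac{E_\gamma(P\|Q)}{D(P\|Q)}=\frac1{\ln\tau}.
$$

**Proof.** The tangent to $r$ at $\tau$ is $t\ln\tau+1-\tau=(t-\gamma)\ln\tau$. Since $r$ is convex and nonnegative,
$$
r(t)\ge(t-\gamma)^+\ln\tau,
$$
with equality at $t=\tau$. Both generators have derivative zero at $1$, so Theorem A(b) applies. ∎

This is the constant stated in [SV]. Indeed, $x=-\tau/\gamma<-1$ satisfies $xe^x=-\gamma^{-1}e^{-1/\gamma}$. So $\tau$ is their $t_\gamma=-\gamma W_{-1}(-\gamma^{-1}e^{-1/\gamma})$, and their $c_\gamma=(t_\gamma-\gamma)/r(t_\gamma)$ equals $1/\ln\tau$.

## References

- **[Bi]** O. Binette, A note on reverse Pinsker inequalities, *IEEE Trans. Inform. Theory* 65 (2019). arXiv:1805.05135.
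- **[Cl]** E. Clerico, On the optimality of coin-betting for mean estimation. arXiv:2412.02640.
- **[GSS]** A. Guntuboyina, S. Saha and G. Schiebinger, Sharp inequalities for $f$-divergences, *IEEE Trans. Inform. Theory* 60 (2014). arXiv:1302.0336.
- **[HV]** P. Harremoës and I. Vajda, On pairs of $f$-divergences and their joint range, *IEEE Trans. Inform. Theory* 57 (2011). arXiv:1007.0097.
- **[Ke]** J. H. B. Kemperman, The general moment problem, a geometric approach, *Ann. Math. Statist.* 39 (1968), 93–122.
- **[Pi]** I. Pinelis, L'Hospital type rules for monotonicity, with applications, *J. Inequal. Pure Appl. Math.* 3 (2002), no. 1, Article 5.
- **[SV]** I. Sason and S. Verdú, $f$-divergence inequalities, *IEEE Trans. Inform. Theory* 62 (2016), 5973–6006. Extended version: arXiv:1508.00335.
- **[SV2]** I. Sason and S. Verdú, $f$-divergence inequalities via functional domination, *Proc. IEEE ICSEE* (2016). arXiv:1610.09110.
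- **[Ta]** I. J. Taneja, Generalized symmetric divergence measures and inequalities. arXiv:math/0501301.
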